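\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\card}[1]{\# #1}

\title{Connectivity, toughness, and fans of facets in cyclic polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pineda-Villavicencio (2026) showed that, for all $r\ge d\ge4$, there are
nontraceable simplicial $d$-polytopes of connectivity exactly $r$ and
arbitrarily small toughness. We give a short proof of his theorem, with the
same vertex counts. It applies one operation repeatedly to a cyclic polytope.
The resulting graph consists of a clique and an independent set of vertices of
degree $r$, so its connectivity is immediate. The same construction lowers the
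upper bound on the shortness exponent from $1/2$ to $1/\lfloor d/2\rfloor$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

All polytopes in this paper are convex, and a \emph{$d$-polytope} is one of
dimension $d$. The vertex set and the graph of a polytope $P$ are denoted by
$\V(P)$ and $G(P)$. We call $P$ \emph{simplicial} when each proper face is a
simplex, and we then identify these faces with their vertex sets.

Let $G$ be a noncomplete graph, and consider the vertex sets $X$ for which the
number $c(G-X)$ of components of $G-X$ is at least two. The minimum of
$\card X$ over these sets is the \emph{connectivity} of $G$, and the minimum of
$\card X/c(G-X)$ is its \emph{toughness} $\tau(G)$ \cite{Chv73}. A graph is
\emph{traceable} if it has a spanning path, and \emph{hamiltonian} if it has a
spanning cycle.

A $4$-connected graph of a $3$-polytope is hamiltonian. This is due to
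Whitney~\cite{Whi31} for simplicial polytopes and to Tutte~\cite{Tut56} in
general. In 2001 Mohar asked whether some fixed connectivity has the same
effect in dimension four; see \cite[Sec.~3]{IkeMaeZam21}. Pineda-Villavicencio
gave a negative answer in all dimensions $d\ge4$ by proving the following.

\begin{theorem}[{Pineda-Villavicencio 2026, \cite[Thm.~1.5]{Pin26}}]
\label{thm:main}
Given integers $r\ge d\ge4$ and $A\ge3$, set $N:=A(r-d+1)$. Then some
simplicial $d$-polytope $P$ admits a partition $\V(P)=S\cup T$ with
\[
 \card S=2N+d-4,\qquad \card T=A\bigl((d-3)N-2(d-4)\bigr)
\]
and with the following properties.
\begin{enumerate}[\rm (i)]
\item The connectivity of $G(P)$ equals $r$.
\item The vertices of $T$ are pairwise nonadjacent, and each has degree $r$.
\item $\tau(G(P))\le\card S/\card T\le2/A$.
\end{enumerate}
Moreover, $G(P)$ is neither traceable nor hamiltonian.
\end{theorem}

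Our purpose is to give a simpler proof of Theorem~\ref{thm:main}. In our
examples $S$ is a clique, so that (i) follows at once from (ii). The
corollaries on $k$-walks, $k$-trees, and prisms in \cite[Sec.~1]{Pin26} depend
only on the statement of the theorem, and so they hold for these examples too.

The construction also improves the bound on longest paths in
\cite[Cor.~1.10]{Pin26} when $d\ge6$. The \emph{shortness exponent}
\cite{GruWal73} of a family of graphs is the lower limit of
$\log\lambda/\log\nu$ as $\nu\to\infty$, where $\nu$ is the order of a member
and $\lambda$ is the length of its longest cycle.

\begin{corollary}\label{cor:shortness}
For fixed $r\ge d\ge4$, the family of graphs of simplicial $d$-polytopes with
connectivity $r$ has members of arbitrarily large order $\nu$ in which every
path has $O(\nu^{1/\lfloor d/2\rfloor})$ vertices. Its shortness exponent is
therefore at most $1/\lfloor d/2\rfloor$.
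\end{corollary}

\subsection{Existing constructions}

The proof in \cite{Pin26} takes the direct sum of a stacked polytope and a
polygon, passes to its Kleetope, and then performs repeated stellar
subdivisions of edges to raise the degrees in $T$ from $d$ to $r$. These
subdivisions destroy edges and enlarge $S$. One must therefore check that they
do not interfere with each other, list the facets of the final polytope, and
recover the graph on $S$ from that list. Connectivity then follows from a case
analysis and Balinski's theorem~\cite{Bal61}.

Here each vertex of $T$ has degree $r$ from the moment it is added, and adding
it destroys no edge (Lemma~\ref{lem:fan}). We can thus start from a polytope
with a complete graph, and we never need to know the new facets. The only
facts we quote are polytope duality and Gale's description of cyclic
polytopes.

The ingredients have earlier sources. Obstructing hamiltonicity by a large
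independent set of added vertices is the Kleetope argument of
\cite[Sec.~17.1]{Gru03}, on which \cite{Pin26} also rests. Kleetopes of cyclic
polytopes were used by Barnette and Gr\"unbaum \cite[Sec.~5]{Bar66}, and for
$r=d$ our construction is essentially theirs. To realise face numbers,
Gr\"unbaum \cite[Sec.~10.4]{Gru03} placed a point beyond several consecutive
facets around an edge of a cyclic $4$-polytope; see also
\cite[Sec.~2.4]{SjoZie20}. Lemma~\ref{lem:fan} is a form of this operation
that can be iterated in any dimension $d\ge4$. The cut used to prove it is akin
to Barnette's facet splitting \cite[Sec.~2.5]{SjoZie20} and to the
$(s,k)$-truncations of $3$-polytopes \cite{BucEro15}. Finally, Nevo, Santos,
and Wilson~\cite{NevSanWil16} constructed simplicial spheres by inserting new
vertices into many balls with disjoint interiors in the boundary of a cyclic
polytope. What we contribute is the observation that such an operation,
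applied to enough disjoint sets of facets, proves Theorem~\ref{thm:main}
directly.

The operation is described in Section~\ref{sec:preliminaries}.
Theorem~\ref{thm:main} and Corollary~\ref{cor:shortness} are proved in
Section~\ref{sec:main}.

\section{Preliminaries}
\label{sec:preliminaries}

We recall the basic facts on duality \cite[Secs.~2.3 and~2.5]{Zie95}. Every
$d$-polytope $Q$ has a dual $d$-polytope $Q^*$, and an inclusion-reversing
bijection sends each $j$-face of $Q$ to its \emph{conjugate} $(d-1-j)$-face of
$Q^*$. Let $F_v$ be the facet conjugate to a vertex $v$. The polytope $Q$ is
simplicial if and only if $Q^*$ is \emph{simple}, that is, each vertex of $Q^*$
lies in exactly $d$ facets. In that case each edge of $Q^*$ lies in exactly
$d-1$ facets. Also, distinct vertices $u,v$ of a simplicial $Q$ are adjacent if
and only if $F_u\cap F_v\ne\emptyset$, and this intersection is then a
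\emph{ridge}, a face of dimension $d-2$.

The \emph{cyclic polytope} $C(n,d)$ is the convex hull of the points
$(t,t^2,\ldots,t^d)$ with $t=1,\ldots,n$. We encode a set of these points by
its indicator word in $\{0,1\}^n$, and use exponents for repeated letters.

\begin{theorem}[{Gale \cite{Gal63}; see \cite[Thm.~0.7 and Cor.~0.8]{Zie95}}]
\label{thm:gale}
For $n>d\ge4$, the polytope $C(n,d)$ is a simplicial $d$-polytope whose graph
is the complete graph on $n$ vertices. A word with $d$ ones is a facet if and
only if the number of ones between any two of its zeros is even.
\end{theorem}

\subsection{Adding a vertex over a fan of facets}

A \emph{fan of length $\ell\ge1$} in a simplicial $d$-polytope is a set of
facets of the form
\[
 B\cup\{x_0,x_1\},\quad B\cup\{x_1,x_2\},\quad\ldots,\quad
 B\cup\{x_{\ell-1},x_\ell\},
\]
where $\card B=d-2$ and $x_0,\ldots,x_\ell$ are distinct vertices outside $B$.
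The \emph{vertices of the fan} are the $d+\ell-1$ elements of
$B\cup\{x_0,\ldots,x_\ell\}$. Fans are \emph{disjoint} if no two have a facet
in common; they may share vertices. A fan of length at least $s\ell$ contains
$s$ disjoint fans of length $\ell$.

\begin{lemma}\label{lem:fan}
Let $\Phi$ be a fan in a simplicial $d$-polytope $Q$, where $d\ge4$. There is
a simplicial $d$-polytope $Q'$, with vertices labelled by $\V(Q)$ and one new
element $p$, such that
\begin{enumerate}[\rm (i)]
\item each facet of $Q$ outside $\Phi$ is a facet of $Q'$; and
\item $G(Q')$ is obtained from $G(Q)$ by adding $p$ and joining it to the
vertices of $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We cut $Q^*$ with a hyperplane. The face $E$ conjugate to $B$ is a polygon,
and $E\cap F_{x_0},\ldots,E\cap F_{x_\ell}$ are $\ell+1$ distinct consecutive
edges of it. The $\ell$ vertices $E\cap F_{x_{i-1}}\cap F_{x_i}$ are conjugate
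to the facets in $\Phi$. They form a proper subset $L$ of $\V(E)$, which is
separated from the rest of $\V(E)$ by the line through the midpoints of the
first and last of these edges. So some affine function $g$ on $\R^d$ is
negative on $L$ and positive on $\V(E)\setminus L$. Add to $g$ a large multiple
of an affine function that is zero on $E$ and positive on $Q^*\setminus E$.
Then
\[
 g<0\ \text{ on } L,\qquad g>0\ \text{ on } \V(Q^*)\setminus L.
\]

Put $K:=Q^*\cap\{g\ge0\}$ and $F_p:=Q^*\cap\{g=0\}$. A face of $Q^*$ with all
its vertices in $L$ is a proper face of $E$, so its dimension is at most
$1<d-2$. Hence
\begin{equation}\label{eq:survive}
 \text{every facet and every ridge of $Q^*$ has a vertex at which $g>0$.}
\end{equation}
Thus $K$ is a $d$-polytope whose facets are $F_p$ and the sets $F_v\cap K$ for
$v\in\V(Q)$. Its vertices are of two kinds. The vertices of $Q^*$ outside $L$
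lie in the same $d$ facets as before. The points where $\{g=0\}$ crosses an
edge of $Q^*$ lie in $F_p$ and in $d-1$ other facets. So $K$ is simple, and its
dual $Q'$ is simplicial and satisfies (i).

By \eqref{eq:survive}, facets $F_u$ and $F_v$ meet in $K$ if and only if they
meet in $Q^*$. Again by \eqref{eq:survive}, $F_v$ meets $F_p$ if and only if
$F_v$ contains a vertex of $L$, that is, if and only if $v$ is a vertex of
$\Phi$. This proves (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Put $\ell:=r-d+1$, so that $N=A\ell$ and a fan of length $\ell$ has $r$
vertices. Put also
\[
 m:=2N-4\ge2,\qquad M:=(d-3)(N-2)+2.
\]
The theorem asks for $\card S=d+m$ and $\card T=AM$. We find $AM$ disjoint fans
of length $\ell$ in $C(d+m,d)$ and add a vertex over each.

\textbf{The fans.}
For $0\le a\le d-4$ and $1\le i\le N-1$, define
\begin{align*}
 \Phi_{a,i}&:=\{\,1^a\,0^i\,11\,0^j\,\underline{11}\,0^{m-i-j}\,1^{d-4-a}
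       : 0\le j\le m-i\,\},\\
 \Psi&:=\{\,1^{d-2}\,0^j\,\underline{11}\,0^{m-j} : 0\le j\le m\,\},\\
 \Psi'&:=\{\,1^{d-3}\,0^j\,\underline{11}\,0^{m-j}\,1 : 0\le j\le m\,\}.
\end{align*}
All these words are facets by Theorem~\ref{thm:gale}. As $j$ grows, the
underlined pair slides one step at a time while the other $d-2$ ones stay in
place, so each set is a fan. The fans are disjoint. Indeed, a word of
$\Phi_{a,i}$ starts with exactly $a\le d-4$ ones followed by exactly $i$ zeros,
whereas the number of leading ones is $d-2$ or $d$ in $\Psi$, and $d-3$ or
$d-1$ in $\Psi'$.

Now split these fans into fans of length $\ell$, discarding what is left over.
For fixed $a$, the fans $\Phi_{a,i}$ have lengths $2N-4,2N-5,\ldots,N-2$. The
$N-3$ of length at least $N$ supply $A$ pieces each, the one of length $N-1$
supplies $A-1$, and the one of length $N-2\ge\ell$ supplies one more. That
makes $A(N-2)$ pieces for each of the $d-3$ values of $a$. Each of $\Psi$ and
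$\Psi'$ has length $2N-3\ge N$ and supplies $A$ pieces. In total we have $AM$
disjoint fans of length $\ell$.

\textbf{The construction.}
Let $S$ be the vertex set of $C(d+m,d)$, and apply Lemma~\ref{lem:fan} to the
$AM$ fans in turn. This is possible because, by Lemma~\ref{lem:fan}(i), each
unused fan remains a fan with the same $r$ vertices, all in $S$. Let $P$ be the
final polytope and $T$ the set of added vertices. By Theorem~\ref{thm:gale} and
Lemma~\ref{lem:fan}(ii), $S$ is a clique of $G:=G(P)$, and each vertex of $T$
has exactly $r$ neighbours, all in $S$. This gives the vertex counts and
part~(ii).

(i) \textbf{Connectivity.}
If fewer than $r$ vertices are deleted, what remains of $S$ is a nonempty
clique, and each remaining vertex of $T$ has a neighbour in it. So the graph
stays connected. Deleting the $r$ neighbours of one vertex of $T$ separates it
from the other vertices of $T$.

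(iii) \textbf{Toughness and nontraceability.}
The graph $G-S$ has $\card T=AM$ components, and
$\card S=2N+d-4\le2N+2(d-4)(N-2)=2M$. Hence
$\tau(G)\le\card S/\card T\le2/A$. As $T$ is independent, a path contains at
most $\card S+1$ of its vertices. Since $\card S\ge6$, we have
$\card T\ge\frac32\card S>\card S+1$. So $G$ has no spanning path, and
therefore no spanning cycle. \qed

\medskip
A different choice of fans gives the bound on the shortness exponent.

\begin{proof}[Proof of Corollary~\ref{cor:shortness}]
Let $\ell:=r-d+1$, $k:=\lfloor d/2\rfloor$, and $q>k$. Consider words of length
$n:=d-2k+q(\ell+1)$ that consist of $1^{d-2k}$ followed by $q$ blocks of
$\ell+1$ letters. Choose $k$ of the blocks. Write $11$ at the start of each
chosen block but the last, let a pair $11$ slide through the last chosen block,
and fill the remaining positions with zeros. By Theorem~\ref{thm:gale}, this is
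a fan of length $\ell$ in $C(n,d)$. Each of its words determines the chosen
blocks, so we obtain $\binom qk\ge2$ disjoint fans.

The construction and the proof of (i) apply to these fans unchanged. They give
a graph of connectivity $r$ with $\card S=n=O(q)$ and of order
$\nu>\binom qk$. Each path in it has at most $2n+1=O(\nu^{1/k})$ vertices, and
$q$ can be arbitrarily large.
\end{proof}

\section{Declaration on the use of generative AI}

This paper, including its proofs, was written by Claude, an AI model developed
by Anthropic.

\begin{thebibliography}{99}

\bibitem{Bal61}
M.~L. Balinski, On the graph structure of convex polyhedra in $n$-space,
\emph{Pacific J. Math.} 11 (1961), 431--434.

\bibitem{Bar66}
D.~Barnette, Trees in polyhedral graphs,
\emph{Canad. J. Math.} 18 (1966), 731--736.

\bibitem{BucEro15}
V.~M. Buchstaber and N.~Erokhovets, Construction of fullerenes,
arXiv:1510.02948, 2015.

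\bibitem{Chv73}
V.~Chv\'atal, Tough graphs and Hamiltonian circuits,
\emph{Discrete Math.} 5 (1973), 215--228.

\bibitem{Gal63}
D.~Gale, Neighborly and cyclic polytopes, in \emph{Convexity},
Proc. Sympos. Pure Math. 7, Amer. Math. Soc., 1963, 225--232.

\bibitem{Gru03}
B.~Gr\"unbaum, \emph{Convex Polytopes}, 2nd ed., Graduate Texts in Mathematics
221, Springer, 2003.

\bibitem{GruWal73}
B.~Gr\"unbaum and H.~Walther, Shortness exponents of families of graphs,
\emph{J. Combin. Theory Ser. A} 14 (1973), 364--385.

\bibitem{IkeMaeZam21}
D.~Ikegami, S.~Maezawa, and C.~T. Zamfirescu, On 3-polytopes with
non-Hamiltonian prisms, \emph{J. Graph Theory} 97 (2021), 569--577.

\bibitem{NevSanWil16}
E.~Nevo, F.~Santos, and S.~Wilson, Many triangulated odd-dimensional spheres,
\emph{Math. Ann.} 364 (2016), 737--762; arXiv:1408.3501.

\bibitem{Pin26}
G.~Pineda-Villavicencio, Connectivity, toughness, and hamiltonicity of
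simplicial polytopes, arXiv:2610.12836, 2026.

\bibitem{SjoZie20}
H.~Sj\"oberg and G.~M. Ziegler, Characterizing face and flag vector pairs for
polytopes, \emph{Discrete Comput. Geom.} 64 (2020), 174--199;
arXiv:1803.04801.

\bibitem{Tut56}
W.~T. Tutte, A theorem on planar graphs,
\emph{Trans. Amer. Math. Soc.} 82 (1956), 99--116.

\bibitem{Whi31}
H.~Whitney, A theorem on graphs, \emph{Ann. of Math.} 32 (1931), 378--390.

\bibitem{Zie95}
G.~M. Ziegler, \emph{Lectures on Polytopes}, Graduate Texts in Mathematics 152,
Springer, 1995.

\end{thebibliography}

\end{document}
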